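\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Gh}{\widehat{\mathcal{G}}}
\newcommand{\Zh}{\widehat{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Arbitrary conjugacies of ultragraph shift spaces and their C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gon\c{c}alves and Royer proved that a length preserving conjugacy between the shift spaces of two ultragraphs, both without sinks and satisfying Condition (RFUM), induces an isomorphism of their C*-algebras. We treat arbitrary conjugacies and arbitrary ultragraphs. To each ultragraph $\GG$ we attach an ultragraph $\Gh$ with the same shift space, and we show that $C^*(\Gh)$, with its diagonal and weighted gauge actions, is a complete conjugacy invariant. We describe all ultragraphs with a given shift space and determine exactly when preservation of length is automatic. We also show that neither the length hypothesis nor Condition (RFUM) can simply be deleted from the original theorem. Without the first, a single shift space carries every nonunital purely infinite simple ultragraph C*-algebra. Without the second, a single shift space carries every unital one.
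\end{abstract}

\section{Introduction}

Conjugate one-sided shifts of finite type have isomorphic Cuntz--Krieger algebras, see \cite{CK}. To carry this link between symbolic dynamics and C*-algebras over to an infinite alphabet, one adds finite words to the space of infinite words, so as to recover local compactness. Every point then has a length, but a homeomorphism that commutes with the shift need not respect it.

In \cite{GR}, Gon\c{c}alves and Royer associate such a shift space to an ultragraph with no sinks. Their main theorem, \cite[Theorem~5.2]{GR}, concerns ultragraphs that satisfy a finiteness condition called (RFUM). It says that a \emph{length preserving} conjugacy induces an isomorphism of the ultragraph C*-algebras which respects the diagonal subalgebras and the gauge actions. For graphs, see also \cite[Theorem~6.1]{BCW}.

This theorem has since been extended in several directions. Tasca and Gon\c{c}alves \cite{TG} allow sinks, under a Condition (RFUM2), and characterize continuous orbit equivalence and eventual conjugacy. De Castro, Gon\c{c}alves and van Wyk \cite{CGW} attach to every ultragraph a locally compact space, equal to the earlier ones under (RFUM) or (RFUM2), and realize the ultragraph C*-algebra as a groupoid C*-algebra over it. This is the shift space that we use. Armstrong, Brix, Carlsen and Eilers \cite{ABCE} characterize conjugacy of partially defined local homeomorphisms by means of weighted gauge actions. Together, \cite{CGW} and \cite{ABCE} settle the case of length preserving conjugacies for all ultragraphs. In that framework the points of length zero are removed from the domain of the shift, so preservation of length is part of the definition of conjugacy. Shift commuting maps that may change length are studied, as block codes, by Gon\c{c}alves and Sobottka \cite{GS}, and continuous extensions of the shift to the points of length zero by Bissacot, D\'iaz-Granados and Raszeja \cite{BDR}. To our knowledge, the effect of a general conjugacy on the C*-algebra has not been determined.

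We determine it here, with no assumption on the ultragraphs. Certain points of length zero, which we call hidden loops, cannot be told apart dynamically from a fixed point $eee\ldots$ given by a loop $e$. We show that all hidden loops of $\GG$ can be turned into actual loops at the same time. This gives an ultragraph $\Gh$ with the same shift space and with $C^*(\GG)\subseteq C^*(\Gh)$. Up to length preserving conjugacy, every ultragraph with this shift space is obtained by opening some loops of $\Gh$, and a combinatorial condition says which sets of loops can be opened (Theorem~\ref{classification}). It follows that $C^*(\Gh)$, with its diagonal and weighted gauge actions, is a complete invariant for arbitrary conjugacy, and that a conjugacy is implemented by an isomorphism of the original algebras if, and only if, it matches the hidden loops (Theorem~\ref{main}). Hidden loops have a very restricted shape. So for a large class of ultragraphs, which includes all graphs without sinks, the conclusion of \cite[Theorem~5.2]{GR} holds for every conjugacy (Corollary~\ref{automatic}).

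One might hope that conjugate shift spaces always have isomorphic C*-algebras. For ultragraphs without sinks this is true when one of the algebras is simple and AF (Corollary~\ref{AF}). In the purely infinite case it is false: $\mathcal O_2$ and $\mathcal O_\infty$ come from conjugate shift spaces. In fact, there is one graph whose edge shift is the shift space of ultragraphs satisfying (RFUM) that realize \emph{all} nonunital purely infinite simple ultragraph C*-algebras. If instead we keep the length hypothesis and the original space of \cite{GR}, and drop (RFUM), then a single shift space realizes all the unital ones (Theorem~\ref{universal}).

Section 2 fixes notation and states the results that we quote. In Section 3 we find all ultragraphs with a given shift space. Section 4 contains the consequences for C*-algebras, and in Section 5 we build the two universal shift spaces.

\section{Notation and conventions}

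An \emph{ultragraph} $\GG=(G^0,\GG^1,r,s)$ has countable sets $G^0$ of vertices and $\GG^1$ of edges. Each edge $e$ has a source $s(e)\in G^0$ and a nonempty range $r(e)\subseteq G^0$. A graph is an ultragraph whose ranges are singletons. A vertex is a \emph{sink} if it emits no edge, and is \emph{regular} if it emits a finite nonzero number of edges. We write $G^0_{rg}$ for the set of regular vertices. A \emph{path} is a finite or infinite sequence of edges with $s(e_{i+1})\in r(e_i)$, and a finite path has the source of its first edge and the range of its last.

In this paper a \emph{loop} is a single edge $e$ with $s(e)\in r(e)$. An \emph{entrance} of $e$ is an edge $f\neq e$ with $s(e)\in r(f)$. The loop \emph{has an exit} unless $r(e)=\{s(e)\}$ and $s(e)$ emits only $e$.

Let $\GG^0$ be the family obtained from $\emptyset$, the singletons and the ranges by finite unions and intersections, and let $\BB$ be the ring of sets that it generates. The algebra $C^*(\GG)$ of \cite{T1} is universal for projections $p_A$, $A\in\GG^0$, and partial isometries $s_e$ with orthogonal ranges, subject to
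\[
p_\emptyset=0,\quad p_Ap_B=p_{A\cap B},\quad p_{A\cup B}=p_A+p_B-p_{A\cap B},\quad s_e^*s_e=p_{r(e)},\quad s_es_e^*\leq p_{s(e)},
\]
and $p_v=\sum_{s(e)=v}s_es_e^*$ for $v\in G^0_{rg}$. A set $A\in\GG^0$ is an \emph{infinite emitter} if $s^{-1}(A)$ is infinite. It is \emph{minimal} if it properly contains no infinite emitter. \emph{Condition (RFUM)} asks that every range be a finite union of minimal infinite emitters and singletons.

\subsection{The shift space}

Let $\Omega$ be the Stone space of ultrafilters of $\BB$. It contains $G^0$ as a dense set of isolated points, and its compact open sets are the closures $\overline A$, $A\in\BB$. Put $Z_\GG=\Omega\setminus G^0_{rg}$. The space $X=X_\GG$ consists of the infinite paths, the points of $Z_\GG$, and the words $\alpha z$, where $\alpha$ is a nonempty finite path and $z\in Z_\GG\cap\overline{r(\alpha)}$. These have \emph{length} $\infty$, $0$ and $|\alpha|$, respectively. As in \cite{GR}, the shift $\sigma:X\to X$ deletes the first edge and fixes the points of length zero.

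Define $s:X\to\Omega$ to be the source of the first edge, and the identity on $Z_\GG$. Let $X_A=s^{-1}(\overline A)$ and $X_v=X_{\{v\}}$. For $Q\subseteq X_{r(\alpha)}$ write $\alpha Q=\{\alpha x:x\in Q\}$, and let $X_\alpha=\alpha X_{r(\alpha)}$. The sets $X_A$ and $\alpha X_A$ (for $A\in\BB$, with $A\subseteq r(\alpha)$ in the second case) and their complements generate a second countable, locally compact, Hausdorff topology. The sets $X_A$ and $\alpha X_A$ are compact and generate the ring of compact open sets. This space is the tight spectrum of \cite{CGW}.

The sets $X_v$ and $X_e$ are nonempty, and $\sigma:X_e\to X_{r(e)}$ is a homeomorphism. A point of $\Omega\setminus G^0$ has a neighborhood basis of sets $X_A$. A vertex $v\in Z_\GG$ has the neighborhood basis obtained by removing finitely many sets $X_e$ from $X_v$. Hence the isolated points of $X$ that lie in $Z_\GG$ are exactly the sinks, and the sinks together with $X\setminus Z_\GG$ form a dense set. The fixed points of $\sigma$ are the points of $Z_\GG$ and the points $e^\infty=eee\ldots$, where $e$ is a loop.

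A \emph{conjugacy} is a homeomorphism that commutes with the shifts. Since $|x|$ is the first $n$ with $\sigma^nx\in Z_\GG$, a conjugacy $X_\GG\to X_\HH$ preserves length if, and only if, it maps $Z_\GG$ onto $Z_\HH$.

When $\GG$ has no sinks, let $X^{GR}_\GG$ be the shift space defined in \cite{GR}. Under (RFUM) it coincides with $X_\GG$, see \cite[Section~3]{CGW}. If $\GG$ has no minimal infinite emitters then, by definition, $X^{GR}_\GG$ is the space $\mathfrak p^\infty_\GG$ of infinite paths with the product topology.

\subsection{The groupoid and its C*-algebra}

The Deaconu--Renault groupoid
\[
\Gamma_\GG=\{(x,m-n,y):\ 0\leq m\leq|x|,\ 0\leq n\leq|y|,\ \sigma^mx=\sigma^ny\}
\]
is \'etale and amenable \cite{Re}, and it depends only on $(X,\sigma,Z_\GG)$. Two points lie in the same orbit if, and only if, $\sigma^mx=\sigma^ny$ for some $m,n$. We use the following known results.

\begin{theorem}\label{known}
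Let $\GG$ be an ultragraph.
\begin{enumerate}[(a)]
\item \cite[Theorem~5.9]{CGW} We have $C^*(\GG)=C^*(\Gamma_\GG)$, where $p_A=1_{X_A}$ and $s_e$ is the characteristic function of $\{(x,1,\sigma x):x\in X_e\}$.
\item \cite[Section~6]{K1}, \cite{K2} The algebra $C^*(\Gamma_\GG)$ is nuclear and satisfies the UCT. Its groups $K_1$ and $K_0$ are the kernel and the cokernel of
\[
1-\sigma_*:C_c(X\setminus Z_\GG,\Z)\to C_c(X,\Z),\qquad \sigma_*f(x)=\sum_{\sigma y=x}f(y),
\]
and the class of a projection $1_C\in C_0(X)$ is represented by $1_C$.
\item \cite[Theorem~5.1]{BCFS} The algebra $C^*(\Gamma_\GG)$ is simple if, and only if, all orbits are dense and the points with trivial isotropy are dense.
\item \cite[Section~4]{T2} A simple $C^*(\GG)$ is purely infinite if $\GG$ has a closed path, that is, a nonempty path $\alpha$ with $s(\alpha)\in r(\alpha)$. Otherwise it is AF.
\end{enumerate}
\end{theorem}

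The \emph{diagonal} is the subalgebra $C_0(X)$, which is generated by the projections $s_\alpha p_As_\alpha^*$. Each $f\in C(X,\Z)$ defines a cocycle
\[
c_f(x,m-n,y)=\sum_{0\leq i<m}f(\sigma^ix)-\sum_{0\leq j<n}f(\sigma^jy),
\]
and hence a \emph{weighted gauge action} of the circle, $\gamma^f_\lambda(b)(\eta)=\lambda^{c_f(\eta)}b(\eta)$, see \cite{ABCE}. The usual gauge action is $\gamma^1$.

Finally, we say that a set $C$ \emph{cuts} a set $W$ if $W$ meets both $C$ and its complement. We write $\Z^{(S)}$ for the free abelian group on $S$.

\section{The ultragraphs with a given shift space}

\subsection{Presentations}

In this subsection we describe ultragraphs from inside the shift space, by adapting the classical notion of a Markov partition.

\begin{definition}
Let $X$ be a second countable, locally compact, Hausdorff space and let $\sigma:X\to X$ be a map. Let $\VV$ and $\EE$ be two families, each made of pairwise disjoint nonempty compact open sets. We call their members \emph{vertices} and \emph{edges}, the sets $\sigma(E)$, $E\in\EE$, \emph{ranges}, and $Z=X\setminus\bigcup\EE$ the \emph{zero set}. The pair $(\VV,\EE)$ is a \emph{presentation} if:
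\begin{enumerate}[(P1)]
\item $\sigma$ fixes $Z$ pointwise and maps each edge homeomorphically onto an open set;
\item each edge lies in a vertex, and no range cuts a vertex;
\item $\bigcup\VV$ is dense, and $\{z\}\in\VV$ whenever $z\in Z$ is isolated in $X$;
\item the vertices and ranges cover $Z$ and separate its points;
\item if $\sigma^nx$ and $\sigma^ny$ lie in a common edge for every $n\geq0$, then $x=y$.
\end{enumerate}
A subset of $X$ is \emph{admissible} if it is the zero set of some presentation.
\end{definition}

The \emph{itinerary} of $x$ is the sequence of edges visited by $x,\sigma x,\ldots$ before reaching $Z$. A \emph{cylinder} is a set
\[
\{x:\ \sigma^{i-1}x\in E_i\text{ for }1\leq i\leq n,\ \sigma^nx\in B\},
\]
where $n\geq0$, the $E_i$ are edges, and $B$ is a vertex or a range. Assume (P1) and (P2). Then cylinders are compact open, and points with different itineraries are separated by a cylinder. Points with the same infinite itinerary lie in the same cylinders, while distinct points with the same finite itinerary reach distinct points of $Z$. Hence (P4) and (P5) together say that the cylinders cover $X$ and separate its points. By compactness, this holds if, and only if, $X$ is totally disconnected and the cylinders generate the ring of compact open sets.

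For every ultragraph, $(\{X_v\},\{X_e\})$ is a presentation of $X_\GG$ with zero set $Z_\GG$. The converse is also true.

\begin{proposition}\label{recognition}
Let $(\VV,\EE)$ be a presentation of $(X,\sigma)$. Let $\HH$ be the ultragraph with vertex set $\VV$ and edge set $\EE$, where $s(E)$ is the vertex containing $E$ and $r(E)=\{V:V\subseteq\sigma(E)\}$. Then there is a conjugacy $X\to X_\HH$ that carries $(\VV,\EE)$ to the presentation defined by $\HH$, and hence $Z$ onto $Z_\HH$.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the ring of sets generated by the vertices and ranges. Its members are compact open and cut no vertex. By (P3), the map $C\mapsto\{V:V\subseteq C\}$ is an isomorphism from $\mathcal A$ onto the ring $\BB$ of $\HH$. In particular $r(E)\neq\emptyset$. Since $\mathcal A$ covers $X$, each $x$ defines an ultrafilter $q(x)=\{C\in\mathcal A:x\in C\}\in\Omega$. The map $q$ is onto by compactness, its fiber over a vertex $V$ is the set $V$, and $q^{-1}(\overline{r(E)})=\sigma(E)$. By (P4), $q$ is injective on $Z$.

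A vertex that misses $Z$ is a finite union of edges, so it is regular. A vertex that meets $Z$ does so in one point $z$. If it contains only finitely many edges, then $z$ is isolated and the vertex is the sink $\{z\}$. Thus the regular vertices are those that miss $Z$. Since all points outside $\bigcup\VV$ belong to $Z$, it follows that $q:Z\to Z_\HH$ is a bijection.

Let $\Phi(x)$ be the itinerary of $x$, followed by $q(\sigma^nx)$ if the itinerary has finite length $n$. Then $\Phi:X\to X_\HH$ commutes with the shifts, and it is injective by (P1) and (P5). Along a path of $\HH$ we have $E_{i+1}\subseteq\sigma(E_i)$. So each point of finite length is in the image of $\Phi$, by pulling back along its edges, and each infinite path is in the image by compactness. Finally, $s\circ\Phi=q$, so $\Phi$ maps each cylinder onto the corresponding cylinder. Therefore $\Phi$ is a homeomorphism.
\end{proof}

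From now on we identify presentations with ultragraphs. To list the ultragraphs with a given shift space, up to length preserving conjugacy, we must list the admissible sets. There may be more than one.

\begin{example}\label{renewal}
Let $\GG$ have vertices $v_n$ and edges $e_n$, $n\geq0$, with $s(e_n)=v_n$, $r(e_0)=G^0$ and $r(e_{n+1})=\{v_n\}$. This is the renewal shift. It satisfies (RFUM), and $Z_\GG$ is a single point $p$, at which $\sigma$ is known to be a local homeomorphism \cite{BDR}. Both $X_{v_0}$ and its complement are mapped homeomorphically onto $X$. Together with the single vertex $X$, they form a presentation. Its itinerary map is the classical coding $e_n\cdots e_0\mapsto0^n1$, extended by $p\mapsto0^\infty$. So $X_\GG$ is conjugate to the full shift on two symbols, whose C*-algebra is $\mathcal O_2$. But $C^*(\GG)$ is generated by the isometries $s_{e_n}\cdots s_{e_0}$, which have orthogonal ranges, and so $C^*(\GG)\cong\mathcal O_\infty$.
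\end{example}

\subsection{Loop points}

Let $X=X_\GG$. The next definition refers only to the pair $(X,\sigma)$.

\begin{definition}
A fixed point $p$ is a \emph{loop point} if it has a compact open neighborhood $U$ with the following property. Each $\sigma^{-n}(U)$, $n\geq0$, has a partition into nonempty compact open sets, called \emph{sheets of level $n$}, such that $U$ is the only sheet of level $0$ and:
\begin{enumerate}[(L1)]
\item $\sigma$ maps each sheet of level $n+1$ homeomorphically onto a sheet of level $n$;
\item no sheet cuts a sheet of higher level;
\item each compact open set cuts only finitely many sheets, where sheets of different levels are counted as different.
\end{enumerate}
We write $\Zh$ for the set of fixed points that are not loop points.
\end{definition}

\begin{lemma}\label{looppoints}
Sinks, and the points $e^\infty$ for loops $e$, are loop points. Consequently every admissible set contains $\Zh$.
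\end{lemma}

\begin{proof}
For a sink $v$ take $U=\{v\}$, and let the sheets be singletons. For a loop $e$ take $U=X_e$, with the sheets $X_{\alpha e}$, $|\alpha|=n$. Conditions (L1) and (L2) are clear. It is enough to check (L3) on generators of the ring of compact open sets. A set $X_A$ cuts no sheet, and $\beta X_A$ can cut $X_{\alpha e}$ only if $\alpha e$ is an initial segment of $\beta$. The last assertion follows because, in any presentation, a fixed point outside the zero set has the form $e^\infty$.
\end{proof}

A \emph{hidden loop} of $\GG$ is a loop point of length zero. Thus $Z_\GG$ is the disjoint union of $\Zh$ and the set of hidden loops.

Let $p$ be a loop point and let $U_n$ be the sheet of level $n$ that contains $p$. By (L2) and (L3), the sets $U_n$ form a decreasing neighborhood basis of $p$. By (L1), the map $\sigma|_{U_1}$ has an inverse $a:U\to U_1$, and $a^n(U)=U_n$. A fixed point in $U_1$ is fixed by $a$, so it equals $p$. Hence loop points are isolated among the fixed points, and there are only countably many of them.

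We now show that, apart from sinks, all hidden loops resemble the one in Example~\ref{renewal}. A \emph{head} is a sequence of distinct vertices $v_0,v_1,\ldots$ such that each $v_{n+1}$ emits exactly one edge, and this edge has range $\{v_n\}$.

\begin{lemma}\label{heads}
Let $p$ be a hidden loop that is not a sink. Then $p\in\Omega\setminus G^0$, and there are disjoint heads $(v^i_n)_{n\geq0}$, $1\leq i\leq d$, with $d\geq1$, whose union belongs to $\BB$, such that the sets
\[
N_k=\{p\}\cup\bigcup_{i=1}^d\bigcup_{n\geq k}X_{v^i_n},\qquad k\geq0,
\]
are contained in $U_1$ and form a basis of compact open neighborhoods of $p$.
\end{lemma}

\begin{proof}
Suppose that $p$ is a vertex $v$, which then emits infinitely many edges, and fix $f\in s^{-1}(v)$. Since $\sigma$ is continuous at $p$, there is $e\in s^{-1}(v)$ with $X_{r(e)}=\sigma(X_e)\subseteq X_v\setminus X_f$. This is impossible, because $X_{r(e)}$ is nonempty and does not cut $X_v$.

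So $p\in\Omega\setminus G^0$, and we can choose $A\in\BB$ with $p\in X_A\subseteq U_1$. As $X_A\cap Z_\GG=\{p\}$, the set $A$ is infinite and $X_A=\{p\}\cup\bigcup_{v\in A}X_v$. The cofinite subsets of $A$ give a neighborhood basis of $p$. Let
\[
N=\{x\in X_A:\ a^k(x)\in X_A\text{ for all }k\geq0\}.
\]
Since $a^k(U)\subseteq X_A$ for large $k$, the set $N$ is a neighborhood of $p$. Also $a(N)\subseteq N$.

Let $x\in N\cap X_v$. Then $a(x)\in X_e$ for an edge $e$ with $s(e)\in A$ and $v\in r(e)$. Since $eX_v\subseteq U_1$, we get $a(X_v)=eX_v\subseteq X_{s(e)}$. Repeating this with $a(x),a^2(x),\ldots$ shows that $X_v\subseteq N$. Hence $N=X_B$ for a cofinite $B\subseteq A$, and $v\mapsto s(e)$ defines a map $\tau:B\to B$ with $a(X_v)\subseteq X_{\tau(v)}$.

The sets $a^k(N)$ form a neighborhood basis of $p$. So each $\tau^k(B)$ is cofinite in $B$, and $\bigcap_k\tau^k(B)=\emptyset$. The finite sets $S_k=\tau^k(B)\setminus\tau^{k+1}(B)$ therefore partition $B$, and they satisfy $S_{k+1}\subseteq\tau(S_k)$. It follows that, for large $k$, they have a constant cardinality $d\geq1$ and $\tau:S_k\to S_{k+1}$ is a bijection. Thus all but finitely many $w\in B$ have exactly one preimage $v$ under $\tau$ and satisfy $X_w\subseteq a(N)$. For such $w$ we have $X_w=a(X_v)=eX_v$, that is, $w$ emits only $e$ and $r(e)=\{v\}$. So $\bigcup_{k\geq k_0}S_k$ is the required union of heads when $k_0$ is large.
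\end{proof}

\subsection{Closing hidden loops}

In Example~\ref{renewal} we merged a neighborhood of $p$ into one edge. In general this does not give a presentation, since every neighborhood of $p$ may be cut by ranges. We get around this by modifying the other edges too.

\begin{lemma}\label{closeone}
Let $(\VV,\EE)$ be a presentation with zero set $Z$, and let $p\in Z$ be a loop point. Then there is a presentation with zero set $Z\setminus\{p\}$. Moreover, any finitely many vertices and edges of $(\VV,\EE)$ can be kept as vertices and edges, respectively.
\end{lemma}

\begin{proof}
If $p$ is a sink, add the edge $\{p\}$. Otherwise take $N_k$ as in Lemma~\ref{heads}. Then $N_0\cap Z=\{p\}$, the map $\sigma:N_{j+1}\to N_j$ is a homeomorphism, and $N_{j+1}=N_1\cap\sigma^{-1}(N_j)$. Let $\mathcal C$ consist of $N_1$ and the sets to be kept.

\emph{Step 1: smaller sheets.} For a sheet $W$ of level $n$, call the point of $W$ that $\sigma^n$ sends to $p$ its \emph{center}. As $k\to\infty$, the sets $W\cap\sigma^{-n}(N_k)$ shrink to the center. Only finitely many sheets are cut by members of $\mathcal C$. So we can fix $k\geq2$ such that no member of $\mathcal C$ cuts any of the sets $W\cap\sigma^{-n}(N_k)$. Put $N=N_k$, and from now on use the word sheet for these smaller sets. They partition the sets $\sigma^{-n}(N)$ and satisfy (L1) and (L3).

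No $N_j$ with $1\leq j\leq k$ cuts a sheet. Indeed, the sheet of level $0$ lies in all these sets, and for the other sheets the assertion follows by induction on $j$ from $N_{j+1}=N_1\cap\sigma^{-1}(N_j)$. Now suppose that a sheet $W'$ of level $n$ meets a sheet $W$ of level $m\leq n$. The original sheets that contain them are nested. Also $\sigma^m(W')$ is a sheet that meets $N$, so it lies in $N$. Hence $W'\subseteq W$, and (L2) still holds.

\emph{Step 2: collapsing sheets.} If the forward orbit of $x$ first enters $N$ at time $n$, call the sheet of level $n$ through $x$ \emph{principal}. By (L2), all its points first enter $N$ at time $n$. So the principal sheets are pairwise disjoint and, again by (L2), each sheet lies in a principal one. Let $\rho:X\to X$ send each principal sheet to its center and fix all other points.

If $C$ is compact open, then $\rho^{-1}(C)$ is obtained from $C$ by adding or removing each of the finitely many principal sheets that $C$ cuts. So $\rho^{-1}(C)$ is compact open, and it equals $C$ if $C\in\mathcal C$ or $C=N_{k-1}$. Furthermore,
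\[
\rho^{-1}(p)=N,\qquad \rho^{-1}(z)=\{z\}\ \text{ for } z\in Z\setminus\{p\},\qquad \rho\sigma=\sigma\rho\ \text{ on } X\setminus N.
\]
Let $\VV'$ consist of $N$ and the nonempty sets $\rho^{-1}(V)$, $V\in\VV$. Let $\EE'$ consist of $N$ and the nonempty sets $\rho^{-1}(E)$, $E\in\EE$. Since $p$ lies in no old vertex, each family is pairwise disjoint. The zero set is $Z\setminus\{p\}$, and the prescribed vertices and edges are kept.

\emph{Step 3: $(\VV',\EE')$ is a presentation.} An old edge $E$ either lies in $N$, in which case $\rho^{-1}(E)=\emptyset$, or is disjoint from $N$. In the second case we claim that
\[
\sigma:\rho^{-1}(E)\to\rho^{-1}(\sigma E)
\]
is a bijection. Given $y\in\rho^{-1}(\sigma E)$, let $c$ be the point of $E$ with $\sigma c=\rho y$. A preimage of $y$ in $\rho^{-1}(E)$ must lie in $\rho^{-1}(c)$. If $y$ is in no sheet, then neither is $c$, and $c$ is the unique preimage. If $y$ is in a principal sheet $W$ then, as $c\notin N$, the point $c$ is the center of a principal sheet. This sheet is $\rho^{-1}(c)$, and $\sigma$ maps it bijectively onto $W$. The claim follows. Since $\sigma$ is continuous on $X\setminus Z$, we obtain (P1).

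Each new range is $\rho^{-1}(R)$, where $R$ is an old range or $N_{k-1}$. Such an $R$ cuts no old vertex, which gives (P2). Sinks remain vertices and $\bigcup\VV'\supseteq X\setminus Z$, which gives (P3). The ranges of the old edges inside $N$ lie in $N_0$. So if an old vertex or range $B$ meets $Z\setminus\{p\}$, then $\rho^{-1}(B)$ is a new vertex or range, and it contains the same points of $Z\setminus\{p\}$ as $B$. This gives (P4).

For (P5), let $x$ and $y$ have the same infinite itinerary in $\EE'$. If $N$ does not occur in it, then $\rho$ fixes both forward orbits, the old itineraries agree, and $x=y$. If $N$ occurs finitely often, this shows that $\sigma^nx=\sigma^ny$ for some $n$, and $x=y$ by (P1). Suppose that $N$ occurs infinitely often, and take any $n$ with $\sigma^nx\in N$. Let $W$ be the sheet of level $n$ through $x$, and let $y'\in W$ satisfy $\sigma^ny'=\sigma^ny$. No new edge cuts a sheet, since $\rho$ is constant on sheets. So $y'$ has the same first $n$ edges as $x$ and $y$, and $y'=y$ by (P1). Thus $x$ and $y$ share sheets of infinitely many levels, and (L3) gives $x=y$.
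\end{proof}

\begin{proposition}\label{closeall}
For every ultragraph $\GG$ the set $\Zh$ is admissible.
\end{proposition}

\begin{proof}
Let $p_1,p_2,\ldots$ be the hidden loops. By Lemma~\ref{closeone} we may assume that there are infinitely many. Let $C_1,C_2,\ldots$ list the compact open subsets of $X$, each infinitely often. Starting from $\GG$, we build presentations $\mathcal P_j$ with zero sets $Z_j=Z_\GG\setminus\{p_1,\ldots,p_j\}$, and we declare finitely many vertices and edges of each to be \emph{frozen}.

At step $j$, apply Lemma~\ref{closeone} to $\mathcal P_{j-1}$ and $p_j$, keeping everything frozen so far. Then freeze finitely many more vertices and edges of $\mathcal P_j$, so that:
\begin{itemize}
\item $C_j$ is in the ring generated by the cylinders formed from frozen edges, their ranges, and frozen vertices;
\item if $C_j\cap Z_j=\emptyset$, then $C_j$ is covered by frozen edges;
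\item every frozen edge lies in a frozen vertex.
\end{itemize}
Let $\VV$ and $\EE$ consist of all vertices and edges that are ever frozen. No member of $\EE$ meets $\Zh=\bigcap_jZ_j$. A point outside $\Zh$ has a compact open neighborhood that misses $Z_j$ for all large $j$, so it lies in a frozen edge. Hence the zero set is $\Zh$.

Any finitely many frozen sets belong to a common $\mathcal P_j$. This gives disjointness, (P1) and (P2). The set $\Zh$ contains no isolated point of $X$, and $\bigcup\VV$ contains $X\setminus Z_\GG$ and all sinks, which gives (P3). By construction the cylinders generate all compact open sets, which gives (P4) and (P5).
\end{proof}

\begin{definition}
We denote by $\Gh$ the ultragraph of a presentation of $X_\GG$ with zero set $\Zh$. If $\GG$ has no hidden loops we take $\Gh=\GG$.
\end{definition}

The ultragraph $\Gh$ is unique up to length preserving conjugacy, and $\Gamma_{\Gh}$ depends only on $(X_\GG,\sigma)$.

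\subsection{Opening loops}

We now go in the opposite direction, where there is a combinatorial obstruction.

\begin{definition}
A set $L$ of loops is \emph{openable} if one can assign, to each $e\in L$ that has an exit, a nonempty set $F_e$ of entrances of $e$, so that every edge belongs to only finitely many of the sets $F_e$.
\end{definition}

\begin{proposition}\label{open}
Let $L$ be a set of loops of $\GG$. Then $Z_L=Z_\GG\cup\{e^\infty:e\in L\}$ is admissible if, and only if, $L$ is openable.
\end{proposition}

\begin{proof}
Suppose that $L$ is openable. A loop $e$ without an exit is an entrance of no loop, and $X_e=X_{s(e)}=\{e^\infty\}$. Deleting this edge turns $e^\infty$ into a sink. We delete all such loops of $L$, and so we may assume that every $e\in L$ has an exit. Then $X_{r(e)}\neq X_e$, and $e^\infty$ is not isolated.

For each edge $g$, let $\QQ_g$ be the finite partition of $X_{r(g)}$ generated by the sets $X_e$ with $g\in F_e$ and, when $g\in L$, also by $X_g$ and $X_{s(g)}$. If $g\in L$ then $X_g\in\QQ_g$. The new edges are
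\[
gQ\quad(g\notin L,\ Q\in\QQ_g),\qquad\qquad g^nQ\quad(g\in L,\ n\geq1,\ Q\in\QQ_g,\ Q\neq X_g).
\]
The new vertices are the sets $X_v$ with $v\notin s(L)$, and the new edges that lie in some $X_v$ with $v\in s(L)$.

For $g\in L$ the sets $g^nQ$ partition $X_g\setminus\{g^\infty\}$, so the zero set is $Z_L$ and (P1) holds. A new range is either a new vertex $g^nQ$ or a member of some $\QQ_g$. The members of $\QQ_g$ cut no old edge and no $X_v$ with $v\notin s(L)$, so (P2) holds. Sinks remain vertices and $X\setminus Z_L$ is dense in $X\setminus Z_\GG$, so (P3) holds. The new edges refine the old ones, so (P5) holds.

It remains to check (P4). For $e\in L$ and $g\in F_e$, the set $X_e$ is the range of the new edge $gX_e$, and $X_e\cap Z_L=\{e^\infty\}$. So $e^\infty$ is covered, and is separated from all other points of $Z_L$. The points of $Z_\GG$ are still covered and separated, because each old range, and each $X_v$ with $v\in s(L)$, agrees on $Z_\GG$ with a finite union of new ranges.

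Conversely, suppose that $Z_L$ is the zero set of a presentation $(\VV,\EE)$. Let $e_1,e_2,\ldots$ be the loops in $L$ that have exits, and let $I_i$ be the set of all entrances of $e_i$ in $\GG$. By Lemma~\ref{heads}, the points $e_i^\infty$ lie in no member of $\VV$. So, by (P4), the sets
\[
T_i=\{E\in\EE:\ e_i^\infty\in\sigma(E)\}
\]
are nonempty and pairwise distinct. Each $E\in T_i$ contains a point $ge_i^\infty$ with $g\in I_i$, and in particular $I_i\neq\emptyset$. This point lies in the compact set $X_g\setminus\sigma^{-1}(X_g)$, which contains no fixed point and hence meets only finitely many members of $\EE$. Therefore a finite set of edges of $\GG$ contains $I_i$ for only finitely many $i$.

List the edges of $\GG$ as $g_1,g_2,\ldots$. Choose $g_m\in I_i$ with $m\geq i$ if this is possible, and with $m$ maximal otherwise, and put $F_{e_i}=\{g_m\}$. If $g_m$ is chosen for $i$, then $i\leq m$ or $I_i\subseteq\{g_1,\ldots,g_m\}$. So each edge is chosen finitely often.
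\end{proof}

For openable $L$ we write $\GG_L$ for an ultragraph with zero set $Z_L$ constructed as above.

\begin{theorem}\label{classification}
Let $\GG$ be any ultragraph. The admissible subsets of $X_\GG$ are exactly the sets $\Zh\cup\{e^\infty:e\in L\}$, where $L$ is an openable set of loops of $\Gh$. Hence $X_\HH$ is conjugate to $X_\GG$ if, and only if, there is a length preserving conjugacy from $X_\HH$ onto the shift space of $\Gh_L$ for some such $L$.
\end{theorem}

\begin{proof}
An admissible set consists of fixed points, and it contains $\Zh$ by Lemma~\ref{looppoints}. By Proposition~\ref{closeall}, the fixed points outside $\Zh$ are the points $e^\infty$ for the loops $e$ of $\Gh$. Now apply Proposition~\ref{open} to $\Gh$. The last assertion follows from Proposition~\ref{recognition}, since conjugacies carry presentations to presentations.
\end{proof}

\section{A complete invariant for shift conjugacy}

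Since $\Zh\subseteq Z_\GG$, the groupoid $\Gamma_\GG$ is an open subgroupoid of $\Gamma_{\Gh}$ with the same unit space. Extension by zero gives a homomorphism $C^*(\GG)\to C^*(\Gh)$ that is the identity on the diagonal and intertwines the weighted gauge actions. It is injective by the gauge-invariant uniqueness theorem of \cite{T1}. In Example~\ref{renewal} it is an embedding of $\mathcal O_\infty$ in $\mathcal O_2$.

We say that an isomorphism $\pi$ \emph{implements} a homeomorphism $\phi:X\to Y$ if $\pi(h)=h\circ\phi^{-1}$ for all $h\in C_0(X)$. We can now prove our main theorem.

\begin{theorem}\label{main}
Let $\GG_1$ and $\GG_2$ be arbitrary ultragraphs, with shift spaces $X$ and $Y$, and let $\phi:X\to Y$ be a homeomorphism.
\begin{enumerate}[(a)]
\item The map $\phi$ is a conjugacy if, and only if, it is implemented by an isomorphism $\pi:C^*(\Gh_1)\to C^*(\Gh_2)$ with $\pi\circ\gamma^{f\circ\phi}=\gamma^f\circ\pi$ for all $f\in C(Y,\Z)$.
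\item If $\phi$ is a conjugacy, then the following are equivalent:
\begin{enumerate}[(i)]
\item $\phi$ maps the hidden loops of $\GG_1$ onto those of $\GG_2$;
\item $\phi$ preserves length;
\item $\pi$ can be chosen in (a) so that $\pi(C^*(\GG_1))=C^*(\GG_2)$;
\item $\phi$ is implemented by some isomorphism $C^*(\GG_1)\to C^*(\GG_2)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A conjugacy preserves fixed points and loop points, so it maps $\Zh_1$ onto $\Zh_2$. Hence $(x,k,y)\mapsto(\phi x,k,\phi y)$ is an isomorphism $\Gamma_{\Gh_1}\to\Gamma_{\Gh_2}$ that carries $c_{f\circ\phi}$ to $c_f$. It induces the required $\pi$.

The converse is the reconstruction result of \cite{ABCE}, applied to $\Gh_1$ and $\Gh_2$. We include a short proof for our setting. Let $e$ be an edge of $\Gh_1$, let $x\in\phi(X_e)$, and regard $t=\pi(s_e)$ as a function on $\Gamma_{\Gh_2}$. Since $tt^*=1_{\phi(X_e)}$, there is $\eta=(x,m-n,y)$ with $t(\eta)\neq0$. From $\gamma_\lambda^{f\circ\phi}(s_e)=(\lambda^{f\circ\phi}1_{X_e})s_e$ we get $c_f(\eta)=f(x)$ for all $f\in C(Y,\Z)$. So
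\[
\sum_{i<m}[\sigma^ix]-\sum_{j<n}[\sigma^jy]=[x]\quad\text{in }\Z^{(Y)}.
\]
Applying the endomorphism $[u]\mapsto[u]-[\sigma u]$ gives $y=\sigma x$. Next, for $h\in C_0(X)$ we have $s_eh=(1_{X_e}\cdot h\circ\sigma)s_e$. Applying $\pi$ and evaluating at $\eta$ gives $h(\phi^{-1}\sigma x)=h(\sigma\phi^{-1}x)$. Thus $\phi\sigma u=\sigma\phi u$ whenever $u\notin\Zh_1$. By symmetry this also holds whenever $\phi u\notin\Zh_2$. In the remaining case it holds because $u$ and $\phi u$ are fixed points.

(b) The equivalence of (i) and (ii) follows from $\phi(\Zh_1)=\Zh_2$. Under (ii), the groupoid isomorphism above maps $\Gamma_{\GG_1}$ onto $\Gamma_{\GG_2}$, which gives (iii). Clearly (iii) implies (iv).

To deduce (ii) from (iv), it is enough to show that a fixed point $p\in X_\GG$ has length zero exactly when evaluation at $p$ has a unique extension to a state of $C^*(\GG)$. If $|p|=0$, any extension vanishes on all $s_es_e^*$. By the Cauchy--Schwarz inequality it vanishes on $s_\alpha p_As_\beta^*$ unless $\alpha$ and $\beta$ are both empty. These elements span a dense subspace, so the extension is unique. If $p=e^\infty$, represent $C^*(\GG)$ on $\ell^2(X_\GG)$, letting $p_A$ act as multiplication by $1_{X_A}$ and letting $s_g$ send $\delta_x$ to $\delta_{gx}$ for $x\in X_{r(g)}$, and to $0$ otherwise. The vector state $\omega$ of $\delta_p$ is an extension with $\omega(s_e)=1$, and $\omega\circ\gamma^1_{-1}$ is a different one.
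\end{proof}

\begin{corollary}\label{automatic}
Suppose that one of the following holds.
\begin{enumerate}[(a)]
\item Neither $\GG_1$ nor $\GG_2$ has a sink, or a nonempty member of $\BB$ that is a finite disjoint union of heads. This covers all ultragraphs without sinks that have no heads or have finite ranges, and in particular all graphs without sinks.
\item Neither $\GG_1$ nor $\GG_2$ has a loop.
\end{enumerate}
Then every conjugacy $X_{\GG_1}\to X_{\GG_2}$ is implemented by an isomorphism $C^*(\GG_1)\to C^*(\GG_2)$ that intertwines the gauge actions.
\end{corollary}

\begin{proof}
In case (a) there are no hidden loops, by Lemma~\ref{heads}. In case (b) the points of length zero are exactly the fixed points. Now apply Theorem~\ref{main}.
\end{proof}

Next we measure how the algebra changes with the admissible set. Removing a closed set from the domain of $\sigma$ is a form of orbit breaking; compare \cite{DPS}.

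\begin{proposition}\label{sequence}
Let $\GG$ and $\HH$ be presentations of the same shift space $X$, with $Z_\HH\subseteq Z_\GG$, and let $S=Z_\GG\setminus Z_\HH$. Then there is an exact sequence
\[
0\to K_1(C^*(\GG))\to K_1(C^*(\HH))\to\Z^{(S)}\to K_0(C^*(\GG))\to K_0(C^*(\HH))\to0.
\]
\end{proposition}

\begin{proof}
The set $S$ is closed in $X\setminus Z_\HH$, and it is discrete because it consists of loop points. So the quotient of $C_c(X\setminus Z_\HH,\Z)$ by $C_c(X\setminus Z_\GG,\Z)$ is $\Z^{(S)}$. The result follows from Theorem~\ref{known}(b) and the snake lemma.
\end{proof}

\begin{corollary}\label{rigid}
For an ultragraph $\GG$ without sinks, consider the conditions:
\begin{enumerate}[(i)]
\item $\GG$ has no hidden loop, and no loop with both an entrance and an exit;
\item every conjugacy from $X_\GG$ onto the shift space of an ultragraph without sinks preserves length;
\item $C^*(\HH)\cong C^*(\GG)$ whenever $\HH$ has no sinks and $X_\HH$ is conjugate to $X_\GG$.
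\end{enumerate}
Then (i) and (ii) are equivalent and imply (iii). If the K-groups of $C^*(\GG)$ have finite rank, all three are equivalent.
\end{corollary}

\begin{proof}
A presentation has no sinks exactly when its zero set contains no isolated point of $X$, and $e^\infty$ is isolated exactly when $e$ has no exit. So if (i) holds, Theorem~\ref{classification} shows that $Z_\GG$ is the only zero set of a presentation without sinks. This is (ii), and (iii) follows from Theorem~\ref{main}.

If (i) fails, Lemma~\ref{closeone} or Proposition~\ref{open} gives a presentation $\HH$ without sinks whose zero set differs from $Z_\GG$ in exactly one point. So (ii) fails. In the finite rank case, Proposition~\ref{sequence} shows that $\operatorname{rank}K_0-\operatorname{rank}K_1$ differs by one for $C^*(\GG)$ and $C^*(\HH)$, so (iii) fails too.
\end{proof}

\begin{corollary}\label{AF}
If $\GG$ has no sinks and $C^*(\GG)$ is simple and AF, then $\GG$ satisfies all the conditions of Corollary~\ref{rigid}.
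\end{corollary}

\begin{proof}
By Theorem~\ref{known}, all orbits are dense and $\GG$ has no closed path. In particular it has no loop. Suppose that $p$ is a hidden loop, and let $(v_n)$ be one of the heads of Lemma~\ref{heads}. The orbit of $p$ meets $X_{v_0}$, so there is a path $\alpha$ from $v_0$ with $p\in X_{r(\alpha)}$. Then $v_n\in r(\alpha)$ for large $n$. Following the head back to $v_0$ gives a closed path, a contradiction.
\end{proof}

\section{Kirchberg algebras over a single shift space}

A \emph{Kirchberg algebra} is a separable, nuclear, purely infinite, simple C*-algebra. By the Kirchberg--Phillips theorem \cite[Theorem~4.2.4]{Ph}, nonunital UCT Kirchberg algebras are classified by $(K_0,K_1)$, and unital ones by $(K_0,[1],K_1)$. In this section we show how many of them can share a shift space. We need two lemmas.

Let $M=C_c(\Omega,\Z)$, which we identify with the group spanned by the functions $1_A$, $A\in\BB$. For a regular vertex $v$ put
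\[
\delta(v)=1_{\{v\}}-\sum_{s(e)=v}1_{r(e)}\in M.
\]
For $L=\emptyset$, the next lemma is the K-theory formula of \cite{KMST}.

\begin{lemma}\label{Ktheory}
Let $L$ be an openable set of loops of $\GG$ with distinct, regular sources. Then $K_1(C^*(\GG_L))$ and $K_0(C^*(\GG_L))$ are the kernel and the cokernel of $\delta:\Z^{(G^0_{rg}\setminus s(L))}\to M$, and the class of $1_{X_A}$ is represented by $1_A$.
\end{lemma}

\begin{proof}
Embed $M$ in $C=C_c(X,\Z)$ by composing with the continuous proper map $s:X\to\Omega$, and let $C_L=C_c(X\setminus Z_L,\Z)$. The map $s$ is injective on $Z_L$, so it is a homeomorphism from $Z_L$ onto the closed set $Z_\GG\cup s(L)$. Hence $C_L+M=C$, and $M_L=C_L\cap M$ equals $\Z^{(G^0_{rg}\setminus s(L))}$. On $M_L$ we have $1-\sigma_*=\delta$.

The inclusion identifies $C_L/M_L$ with $C/M$, and $\sigma_*$ then induces an endomorphism $T$ of $C/M$. Since $C_L\subseteq C_\emptyset$, the map $T$ does not depend on $L$, and we may compute it for $L=\emptyset$. The characteristic functions of the sets $X_A$ and $\alpha X_A$ span $C$, and $\sigma_*$ deletes the first edge of $\alpha$. So $T$ is locally nilpotent and $1-T$ is bijective. By the snake lemma, $\delta:M_L\to M$ and $1-\sigma_*:C_L\to C$ have the same kernel and cokernel. Now apply Theorem~\ref{known}(b).
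\end{proof}

In particular, every purely infinite simple ultragraph C*-algebra is a UCT Kirchberg algebra with free $K_1$.

\begin{lemma}\label{hide}
Suppose that $\GG$ has infinitely many edges and no sinks, and that each $z\in Z_\GG$ lies in $X_{r(e)}$ for infinitely many edges $e$. Then $X_\GG$ has a presentation $\HH$ with the same zero set and with no minimal infinite emitters.
\end{lemma}

\begin{proof}
List the edges as $e_1,e_2,\ldots$, and list all the sets $X_v$ and $X_e$ as $C_1,C_2,\ldots$. Let $\QQ_k$ be the partition of $X_{r(e_k)}$ generated by $C_1,\ldots,C_k$. Take the sets $X_e$ as new vertices, and the sets $e_kQ$, $Q\in\QQ_k$, as new edges. The new ranges $Q$ cut no $X_e$, and (P1), (P2), (P3) and (P5) follow. By hypothesis, for each $z\in Z_\GG$ and each $j$, some new range contains $z$ and is not cut by $C_j$. Also each old range is a finite union of new ones. These two facts give (P4).

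Let $A$ be an infinite emitter of the resulting ultragraph $\HH$, and let $V\in A$. By compactness, $X_A$ contains a point $z$ of length zero. Since $V$ is one of the sets $C_j$ and $z\notin V$, some new edge $E$ satisfies $z\in\sigma(E)$ and $V\cap\sigma(E)=\emptyset$. The point $z$ lies in no new vertex, so $A\cap r(E)$ is infinite. It is therefore an infinite emitter properly contained in $A$.
\end{proof}

\begin{theorem}\label{universal}
\begin{enumerate}[(a)]
\item There is a row-finite graph $\UU_1$ with the following property. Every nonunital UCT Kirchberg algebra with free $K_1$ is isomorphic to $C^*(\GG)$ for an ultragraph $\GG$ without sinks that satisfies (RFUM) and whose shift space is conjugate to $X_{\UU_1}$.
\item There is an ultragraph $\UU_0$ with the following property. Every unital UCT Kirchberg algebra with free $K_1$ is isomorphic to $C^*(\GG)$ for an ultragraph $\GG$ without sinks such that $X^{GR}_\GG$ consists of infinite paths and is conjugate to $\mathfrak p^\infty_{\UU_0}$. In particular, the spaces $X^{GR}_\GG$ that occur are conjugate to one another by length preserving conjugacies.
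\end{enumerate}
\end{theorem}

The realization of each single pair of K-groups by a graph is due to Szyma\'nski \cite{Sz}, and we follow the usual practice of encoding group relations by vertices. What is new is that the shift space is fixed.

\begin{proof}
\emph{Step 1: the ultragraphs.} For $\epsilon\in\{0,1\}$ let $F$ be the free abelian group with basis $\{b_i:i\geq\epsilon\}$. Let $t_1,t_2,\ldots$ list the elements of $F$, each infinitely often. For $j\geq1$ write
\[
b_j-t_j=\sum_{i\geq\epsilon}(m_{ji}-n_{ji})b_i,
\]
where the integers $m_{ji},n_{ji}\geq0$ vanish for large $i$ and are both at least $2$ for $i\leq j+1$.

The vertices of $\UU_\epsilon$ are $u_j$, $j\geq1$, and $w_i$, $i\geq\epsilon$. Put $B_i=\{u_i\}$ for $i\geq1$ and, if $\epsilon=0$, let $B_0$ be the set of all vertices. The vertex $w_i$ emits two edges with range $\{w_i\}$ and one with range $B_i$. For each $i$, the vertex $u_j$ emits $m_{ji}$ edges with range $B_i$ and $n_{ji}$ edges with range $\{w_i\}$. Every vertex is regular and emits at least two edges, and every vertex can be reached from every other.

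\emph{Step 2: the groups.} The functions $1_{B_i}$ and $1_{\{w_i\}}$, $i\geq\epsilon$, form a basis of $M$. Define a surjection $\theta:M\to F$ by $1_{B_i}\mapsto b_i$ and $1_{\{w_i\}}\mapsto-b_i$. The elements $\delta(w_i)=-1_{\{w_i\}}-1_{B_i}$ form a basis of $\ker\theta$, and $\theta(\delta(u_j))=t_j$. For $J\subseteq\{1,2,\ldots\}$, let $\delta_J$ be the restriction of $\delta$ to the span of all $w_i$ and of the $u_j$ with $j\in J$. Then $\delta_J$ has the same kernel and cokernel as the map $\Z^{(J)}\to F$, $j\mapsto t_j$.

Let $D$ be the given Kirchberg algebra, and take $\epsilon=1$ in (a) and $\epsilon=0$ in (b). Choose a surjection $F\to K_0(D)$, with $b_0\mapsto[1]$ in case (b), and choose a basis of its kernel. Let $J$ contain, for each element of this basis, one index $j$ such that $t_j$ is that element. Add to $J$ as many indices with $t_j=0$ as the rank of $K_1(D)$. Then $\operatorname{coker}\delta_J\cong K_0(D)$ and $\ker\delta_J\cong K_1(D)$, and in case (b) the class of $1_{B_0}$ corresponds to $[1]$.

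\emph{Step 3: the ultragraph $\GG$ in (a).} Let $L$ contain one loop at $u_j$ for each $j\notin J$. Each $e\in L$ has an exit, and we let $F_e$ be the set of all its entrances. These sets are nonempty and pairwise disjoint, so $L$ is openable. Put $\GG=(\UU_1)_L$. It has the same shift space as $\UU_1$, and $K_*(C^*(\GG))\cong K_*(D)$ by Lemma~\ref{Ktheory}.

We check (RFUM), using the construction in Proposition~\ref{open}. Since $Z_{\UU_1}=\emptyset$, all new vertices miss $Z_L$, so they are regular. If $e\in L$ and $r(g)=\{s(e)\}$, then $\QQ_g=\{X_e,X_{s(e)}\setminus X_e\}$. Hence the only new ranges that meet $Z_L$ are the sets $X_e$, $e\in L$. All other ranges are finite unions of vertices, by compactness. So distinct infinite ranges of $\GG$ are disjoint, and each of them is a minimal infinite emitter.

\emph{Step 4: the ultragraph $\GG$ in (b).} For each $j\notin J$ choose an edge $h_j$ of $\UU_0$ with source $u_j$ and range $B_0$. Replace it by edges $h_{j,v}$, $v\in B_0$, with source $u_j$ and range $\{v\}$, and call the result $\UU'$. Forgetting the index $v$ gives a conjugacy $\mathfrak p^\infty_{\UU'}\to\mathfrak p^\infty_{\UU_0}$, whose inverse reads $v$ from the source of the next edge. The ring $\BB$ is unchanged, and the regular vertices of $\UU'$ are the $w_i$ and the $u_j$ with $j\in J$. So $C^*(\UU')$ has unit $p_{B_0}$ and, by Lemma~\ref{Ktheory} with $L=\emptyset$, the same invariant $(K_0,[1],K_1)$ as $D$.

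The set $Z_{\UU'}$ consists of the $u_j$ with $j\notin J$ and the single point of $\Omega\setminus G^0$. Since $m_{j0}\geq2$ for all $j$, infinitely many edges of $\UU'$ still have range $B_0$. So Lemma~\ref{hide} applies, and we let $\GG$ be the presentation that it provides. Then $\GG$ has no sinks, $C^*(\GG)\cong C^*(\UU')$, and $X^{GR}_\GG=\mathfrak p^\infty_\GG$ is conjugate to $\mathfrak p^\infty_{\UU'}$.

\emph{Step 5: identifying $C^*(\GG)$.} In both cases $\GG$ is a presentation of the shift space $X$ of an ultragraph, $\UU_1$ or $\UU'$, in which every vertex emits at least two edges and can be reached from every other. In terms of that ultragraph, every nonempty open set contains some $X_\alpha$, the path $\alpha$ can be prolonged so as to end in any given edge, and the sets $X_{r(e)}$ cover $X$. So all orbits are dense. Recall that orbits do not depend on the presentation.

The space $X$ has no isolated points. The points with nontrivial isotropy in $\Gamma_\GG$ are eventually periodic infinite paths, so there are only countably many, and their complement is dense by Baire's theorem. Hence $C^*(\GG)$ is simple, by Theorem~\ref{known}(c). The closed path from $u_1$ to $w_1$ and back gives a point of least period two. This point has infinite length in every presentation, so $\GG$ has a closed path. By Theorem~\ref{known}(b) and (d), $C^*(\GG)$ is a UCT Kirchberg algebra. In case (a) it is nonunital, since $X$ is not compact. The Kirchberg--Phillips theorem now gives $C^*(\GG)\cong D$.
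\end{proof}

We finish by removing the length hypothesis from \cite[Corollary~5.3]{GR}.

\begin{corollary}
The ultragraph $\UU_0$ has no sinks and satisfies (RFUM), and its shift space is not conjugate, by any conjugacy, to the shift space of a graph.
\end{corollary}

\begin{proof}
The only infinite emitter of $\UU_0$ is $B_0$, so (RFUM) holds. Every vertex emits at least two edges, so there are no sinks or heads, and hence no hidden loops. By Lemma~\ref{Ktheory} and Step 2 above, with $J=\{1,2,\ldots\}$, the algebra $C^*(\UU_0)$ is unital and its $K_1$ has infinite rank.

Suppose that $X_{\UU_0}$ is conjugate to the shift space of a graph $E$. By Lemma~\ref{heads} the hidden loops of $E$ are its sinks, so we may take for $\widehat E$ the graph obtained by adding a loop at each sink. Theorem~\ref{main} gives $C^*(\widehat E)\cong C^*(\UU_0)$. But a graph with a unital C*-algebra has finitely many vertices, so its $K_1$ is finitely generated by Lemma~\ref{Ktheory}. This is a contradiction.
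\end{proof}

\end{document}
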